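\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\mc}{\mathrm{mc}}

\begin{document}

\title{Approximating the Largest Bond of a Graph:\\ A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bond of a connected graph is the set of edges between the two parts of a
vertex partition in which each part induces a connected subgraph. Duarte et
al.\ proved that, unless $\PP=\NP$, a largest bond cannot be approximated
within any constant factor in polynomial time. Their proof treats a weighted
problem, brings an arbitrary bond into two successive normal forms, and then
eliminates the weights. We give a proof that needs none of these steps. It
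rests on one identity for unweighted graphs: if a graph has a bond with at
least two edges, then attaching a copy of $G$ to each of its edges multiplies
the size of its largest bond by exactly $1+|V(G)|+\mc(G)$, where $\mc(G)$ is
the size of a maximum cut of $G$. As in the original proof, the only external
result is the hardness of approximating \textsc{Maximum Cut}.
\end{abstract}

\section{Introduction}

All our graphs are finite, simple, undirected and unweighted. A \emph{cut}
$[S,T]$ of a graph $H$ is a partition of $V(H)$ into two \emph{sides} $S$
and~$T$, and an edge \emph{crosses} the cut if it has an end on each side. We
write $\mc(H)$ for the largest number of edges crossing a cut. Suppose that $H$
is connected. If $H[S]$ and $H[T]$ are nonempty and connected, then the
crossing edges form a \emph{bond}. This bond is an \emph{$st$-bond} if the
vertices $s$ and $t$ are on different sides. We write $b(H)$ for the largest
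size of a bond of $H$.

The subject of this note is the following optimization problem.

\medskip
\noindent\fbox{\parbox{.95\textwidth}{
\textsc{Largest Bond}\\
\textbf{Instance}: A connected graph $H$ with at least two vertices.\\
\textbf{Goal}: Find a bond of $H$ with as many edges as possible.
}}
\medskip

For $0<\alpha\le 1$, an \emph{$\alpha$-approximation} is a polynomial-time
algorithm that always returns a bond of size at least $\alpha\,b(H)$. In the
variant \textsc{Largest $st$-Bond}, two vertices $s$ and $t$ are part of the
input and only $st$-bonds are allowed.

Haglin and Venkatesan~\cite{HV} showed that \textsc{Largest Bond} is NP-hard,
even on planar graphs. Without the connectivity requirements the problem becomes
\textsc{Maximum Cut}, for which Goemans and Williamson~\cite{GW} obtained the
ratio $0.878$. In 2019, Duarte, Lokshtanov, Pedrosa, Schouery and
Souza~\cite{DLPSS} proved that no constant ratio is attainable for
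\textsc{Largest Bond} unless $\PP=\NP$. This is the leading result of the later
paper of Duarte et al.~\cite[Theorem~8]{Duarte}, which also studies restricted
graph classes and parameterized algorithms. It is the theorem that we prove
here. We are not aware of any proof other than that of~\cite{DLPSS,Duarte}.

That proof amplifies the hardness of \textsc{Maximum Cut} by repeatedly
substituting a graph for edges, a method that Karger, Motwani and
Ramkumar~\cite{KMR} had used for longest paths. Each edge $\{u,v\}$ of weight
$1$ is replaced by a copy of the \textsc{Maximum Cut} instance, which is joined
to $u$ and $v$ by edges of weight $0$. The analysis follows the descendants of
an edge through all levels of the construction. It transforms a given bond first
into a ``nice'' bond and then into an ``$\ell$-uniform'' one. Six lemmas lead to
the hardness of the weighted problem, and a second reduction removes the
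weights.

\subsection{Our contributions}

We replace this analysis by a single lemma about one round of substitution.
Three observations make this possible.
\begin{enumerate}
\item Weights are unnecessary. Once $u$ and $v$ are separated, the edges joining
them to the copy contribute the same amount however the copy is split. These
edges can therefore be counted, and substituted in the next round, like all
others.
\item Bonds with one side inside a single copy need not be repaired. If we start
from a triangle instead of an edge, they are too small to affect the optimum.
\item Different levels need not be compared, because each round multiplies the
optimum by exactly the same number.
\end{enumerate}

The gadget is due to Duarte et al. Our operator is their edge embedding $\xi_G$,
except that it has no weights, acts on every edge, and keeps the old edges. The
count in the first observation also occurs, without iteration, in their
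NP-hardness reduction~\cite[Theorem~1]{Duarte}. The case distinction in our
lemma reflects the known description of the bonds of two graphs glued along an
edge; see Chaourar~\cite{Chaourar}, Chimani, Juhnke-Kubitzke and
Nover~\cite{CJN}, and Kolman and Tiwary~\cite{KT}. We assume none of these
statements. What we add is the unweighted product formula and the short proof
that it gives.

\section{Inapproximability of Largest Bond}

\subsection{A product formula}

Fix a graph $G$ with $n\ge 1$ vertices, and let
\[
\lambda = 1+n+\mc(G), \qquad \mu = 1+2n+|E(G)|.
\]

\begin{definition}
Given a graph $H$, the graph $\sigma_G(H)$ is obtained from $H$ by doing the
following for every edge $e$ of $H$:
\begin{enumerate}
\item[(i)] add a new copy $G_e$ of $G$;
\item[(ii)] join every vertex of $G_e$ to both ends of $e$.
\end{enumerate}
The vertices of $H$ are \emph{old} and the others are \emph{new}. The
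\emph{piece} of $e$ is the subgraph induced by $V(G_e)$ and the two ends of $e$.
\end{definition}

The graph $\sigma_G(H)$ is simple, and it is connected if $H$ is. The pieces
partition its edge set, and each has $\mu$ edges. If $e$ crosses a cut of
$\sigma_G(H)$, then every vertex of $G_e$ is separated from exactly one end
of~$e$. Hence the number of crossing edges in the piece of $e$ is
\begin{equation}\label{eq:piece}
1+n+(\text{number of crossing edges of } G_e).
\end{equation}
This is at most $\lambda$, with equality when $G_e$ is split along a maximum
cut.

\begin{lemma}\label{lem:product}
If $H$ is connected and $b(H)\ge 2$, then $b(\sigma_G(H))=\lambda\, b(H)$.
\end{lemma}

\begin{proof}
Write $H'=\sigma_G(H)$. Take the cut of a largest bond of $H$ and extend it to
$H'$ as follows. If $e$ crosses, split $G_e$ along a maximum cut. Otherwise, put
all of $G_e$ on the side that contains the ends of $e$. Every new vertex has an
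old neighbor on its own side, so both sides remain connected.
By~\eqref{eq:piece}, we obtain a bond of size $\lambda\,b(H)$.

Conversely, let $[S,T]$ be the cut of any bond of $H'$. There are two cases.

\smallskip
\emph{(a) One side, say $T$, has no old vertex.} Since $H'[T]$ is connected, $T$
lies in a single copy $G_e$. Each crossing edge is then an edge of $G_e$ or one
of the $2n$ edges joining $G_e$ to the ends of $e$. So the bond has size at most
$\mc(G)+2n\le 2\lambda\le\lambda\,b(H)$.

\smallskip
\emph{(b) Both sides have an old vertex.} A shortest path in $H'[S]$ between two
old vertices has no new vertex. Otherwise it would enter some $G_e$ from one end
of $e$ and leave to the other, and $e$ would be a shortcut. The same holds in
$H'[T]$. Thus the crossing edges of $H$ form a bond of $H$. There are at most
$b(H)$ of them, and the piece of each has at most $\lambda$ crossing edges.

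The remaining pieces have no crossing edge. Indeed, suppose that both ends of
$e$ are on one side, say $S$. They separate $G_e$ from the old vertices of~$T$,
and $H'[T]$ is connected, so $V(G_e)\subseteq S$. Hence the bond has size at
most $\lambda\,b(H)$.
\end{proof}

Let $H_0$ be a triangle, and let $H_h=\sigma_G(H_{h-1})$ for $h\ge1$. Since
$b(H_0)=2$, Lemma~\ref{lem:product} and induction give
\begin{equation}\label{eq:power}
b(H_h)=2\lambda^h \qquad\text{and}\qquad |E(H_h)|=3\mu^h .
\end{equation}

\subsection{Ruling out constant factors}

We use the APX-hardness of \textsc{Maximum Cut} in its standard gap form, which
is given by the PCP theorem~\cite{ALMSS,AS} and the reductions of Papadimitriou
and Yannakakis~\cite{PY}.

\begin{theorem}[\cite{ALMSS,AS,PY}]\label{thm:maxcut}
There is a rational constant $0<\delta<1$ for which the following is NP-hard:
given a graph $G$ and a positive integer $k$, distinguish the case $\mc(G)\ge k$
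(a yes-instance) from the case $\mc(G)\le(1-\delta)k$ (a no-instance).
\end{theorem}

\begin{theorem}\label{thm:main}
Unless $\PP=\NP$, there is no constant $\alpha>0$ for which
\textsc{Largest Bond} has an $\alpha$-approximation.
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance as in Theorem~\ref{thm:maxcut}. We may assume that
$G$ has an edge and has no isolated vertices. In a maximum cut every vertex
meets a crossing edge, since otherwise moving it to the other side would enlarge
the cut. Hence $n\le2\,\mc(G)$, and so $1+n\le 3\,\mc(G)$.

Put $K=1+n+k$ and $\rho=1-\delta/4$. In a yes-instance, $\lambda\ge K$. In a
no-instance, $K\le 3\,\mc(G)+k\le4k$, and so $\lambda\le K-\delta k\le\rho K$.
By~\eqref{eq:power},
\begin{equation}\label{eq:gap}
b(H_h)\ge 2K^h \ \text{ in a yes-instance}, \qquad
b(H_h)\le 2\rho^hK^h \ \text{ in a no-instance}.
\end{equation}
Suppose that an $\alpha$-approximation exists, and fix a constant $h$ with
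$\rho^h<\alpha$. The graph $H_h$ has $3\mu^h$ edges and can be built in
polynomial time. By~\eqref{eq:gap}, the algorithm returns a bond of $H_h$ with
more than $2\rho^hK^h$ edges exactly when $(G,k)$ is a yes-instance. Therefore
$\PP=\NP$.
\end{proof}

\subsection{Further consequences}

The proof of the main theorem is now complete. As in the work of Karger, Motwani
and Ramkumar~\cite{KMR}, letting $h$ grow gives a stronger bound under a
stronger hypothesis. Logarithms are to base~$2$.

\begin{corollary}\label{cor:quasi}
Let $0<\varepsilon<1$. If \textsc{Largest Bond} has a
$2^{-(\log N)^{1-\varepsilon}}$-approximation on graphs with $N$ vertices, then
every problem in $\NP$ can be solved in deterministic quasi-polynomial time.
\end{corollary}

\begin{proof}
In the previous proof, choose an integer $h=O((\log\mu)^{1/\varepsilon})$ with
$h^{\varepsilon}\log(1/\rho)>2\log\mu$. The graph $H_h$ has minimum degree at
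least $2$, so it has $N\le 3\mu^h\le\mu^{2h}$ vertices. Thus
\[
(\log N)^{1-\varepsilon}\le 2h^{1-\varepsilon}\log\mu<h\log(1/\rho).
\]
The approximation ratio on $H_h$ therefore exceeds $\rho^h$, and the algorithm
distinguishes the two cases of~\eqref{eq:gap}. The total time is
$\mu^{O(h)}=2^{O((\log\mu)^{1+1/\varepsilon})}$.
\end{proof}

Theorem~\ref{thm:main} and Corollary~\ref{cor:quasi} also hold for
\textsc{Largest $st$-Bond}. Running an algorithm for that problem on all pairs
$s,t$ and keeping the best answer gives the same ratio for
\textsc{Largest Bond}.

\section{Conclusions}

The identity $b(\sigma_G(H))=(1+|V(G)|+\mc(G))\,b(H)$, valid whenever
$b(H)\ge2$, turns a fixed gap for \textsc{Maximum Cut} into an arbitrarily large
gap for \textsc{Largest Bond}. This proves the inapproximability theorem of
Duarte et al.\ with one reduction, in which every graph is simple and unweighted
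and no bond has to be normalized.

\end{document}
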